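\documentclass[12pt, reqno]{amsart}
\usepackage[top=25mm, bottom=20mm, left=24mm, right=24mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Van der Waerden via lines]{Van der Waerden's problem beyond the exponent $n/2$ via families of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

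\begin{abstract}
Let $E_n(B)$ count the monic, irreducible integer polynomials of degree $n$ and height at most $B$ whose Galois group is not $S_n$. Anderson et al.\ showed that $E_n(B) \ll B^{n-1-1/440}$ for $n \ge 40$. Using the uniform Bombieri--Lang theorem, Ben-Porath has since lowered the exponent to $n/2+O(1)$. From the same Diophantine input, we prove that $E_n(B) \ll B^{(3n+9)/7}$ for all odd $n \ge 5$. We also show that $E_5(B) \ll B^{2+\eps}$, and that primitive groups are negligible in every even degree $n \ge 6$, where it follows that $E_n(B) \asymp B^{n/2}\log B$. The main idea is that a large family of polynomials with group $A_n$ must contain many pencils, and that these are obstructed by a lemma of Castelnuovo.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois groups of random polynomials}

Let $n \ge 5$ be fixed, and consider the polynomials
\begin{equation}\label{monic}
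f(x) = x^n + a_1x^{n-1} + \cdots + a_n \in \bZ[x], \qquad |a_1|, \ldots, |a_n| \le B.
\end{equation}
For a transitive group $G \le S_n$, let $N_G(B)$ count those whose Galois group $G_f$ is conjugate to $G$. Let $E_n(B)$ count those that are irreducible with $G_f \ne S_n$, and let $P_n(B)$ be the contribution to $E_n(B)$ from primitive groups.

The strong form of Van der Waerden's conjecture \cite{vdW} says that $E_n(B) = o(B^{n-1})$. Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin and Shusterman \cite[Theorem 1.2]{Eight} proved it for $n \ge 40$, with the bound $E_n(B) \ll B^{n-1-1/440}$. Ben-Porath \cite[Theorem 1.2]{BP} then obtained
\[
E_n(B) \ll B^{\lceil n/2 \rceil + 1} \qquad (n \ge 6),
\]
together with $E_5(B) \ll B^{11/3+\eps}$. He also reports a formal proof of the exponent $\lceil n/2 \rceil + \eps$ for $n \ge 8$. The problem is now to find the true size of $E_n(B)$. For even $n$, the polynomials $g(x^2)$ show that the exponent is at least $n/2$. For odd $n$ it should be much smaller, and the obstacle is the alternating group.

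\begin{conj}[{\cite[Conjecture 1.5]{BP}}]\label{quarter}
There is an absolute constant $c$ such that $N_{A_n}(B) \ll_n B^{n/4+c}$.
\end{conj}

Our main theorem lowers the coefficient of $n$ from $1/2$ to $3/7$.

\begin{thm}\label{main}
For all $n \ge 5$ we have $P_n(B) \ll_n B^{(3n+9)/7}$. If $n$ is odd, then
\[
E_n(B) \ll_n B^{(3n+9)/7}.
\]
\end{thm}

Our second theorem is stronger in small degrees, and is sharp in all even degrees.

\begin{thm}\label{small}
Let $n \ge 5$.
\begin{enumerate}[\rm (i)]
\item If $n$ is even, then $P_n(B) \ll_n B^{n/2-\delta}$ for some $\delta = \delta(n) > 0$, and
\[
E_n(B) \asymp_n B^{n/2}\log B.
\]
\item If $n$ is odd, then $E_n(B) \ll_{n,\eps} B^{(n-1)/2+\eps}$.
\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{quarter}, and the true exponent in odd degree remains open.

Like the results of \cite{BP}, both theorems rest on the uniform Bombieri--Lang theorem of Alp\"oge et al., stated in \cite[Theorem 2.16]{BP}. According to \cite[Remark 2.17]{BP}, its proof is so far available only in Lean. We use it as a black box, through Theorem \ref{slicing} and the bound \eqref{weights} below. Our geometric results, Theorems \ref{FujMain} and \ref{FujSmall}, do not depend on it.

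\subsection{Fujita invariants and the main result}

Let $G \ne S_n$ be primitive. By a theorem of Jordan, $G$ contains no transposition. Passing from roots to coefficients gives a finite map $\bA^n/G \to \bA^n$, and each polynomial counted by $N_G(B)$ lifts to a rational point of $\bA^n/G$. We compactify the space of coefficients to the space $\bP^n$ of polynomials $a_0x^n + \cdots + a_n$ up to scaling.

\begin{defn}
A \emph{$G$-family} is a geometrically irreducible closed subvariety $Y_0 \subseteq \bA^n/G$, defined over $\bQ$ and of dimension $r \ge 1$, in which the rational points lying over polynomials with Galois group $G$ are Zariski dense. A \emph{model} of $Y_0$ is a smooth projective complex variety $Y$, birational to $Y_0$, such that $\pi \colon Y \to \bP^n$ is a morphism and the support $D$ of the divisor $L = \pi^*\{a_0 = 0\}$ has simple normal crossings. The \emph{Fujita invariant} and its logarithmic variant are
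\begin{align*}
a(Y) &= \inf\{t \ge 0 : K_Y + tL \text{ is pseudo-effective}\}, \\
\lambda(Y) &= \inf\{t \ge 0 : K_Y + D + tL \text{ is pseudo-effective}\}.
\end{align*}
\end{defn}

These numbers do not depend on the model. The divisor $D$ dominates a positive multiple of $L$, and a non-zero wedge of $r$ of the forms $d(a_i/a_0)$ is a section of $K_Y + D + rL$. Hence
\begin{equation}\label{basic}
\lambda(Y) \le r, \qquad \text{and} \qquad \lambda(Y) < a(Y) \ \text{ unless both vanish}.
\end{equation}

We call $G$ \emph{critical} if $G = A_n$, or $n \le 6$, or $G = \GL_3(2)$ with $n = 7$, or $G = \AGL_3(2)$ with $n = 8$. Theorems \ref{main} and \ref{small} come from the following three statements.

\begin{prop}\label{count}
Let $\theta > 0$, and suppose that $\lambda(Y) < \theta$ for every $G$-family. Then $N_G(B) \ll B^{\theta-\delta}$ for some $\delta > 0$.
\end{prop}

\begin{thm}\label{FujMain}
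If $n \ge 9$, then $a(Y) \le (3n+9)/7$ for every $A_n$-family.
\end{thm}

\begin{thm}\label{FujSmall}
Let $G$ be critical. Then every $G$-family has $\lambda(Y) < n/2$ if $n$ is even, and $\lambda(Y) \le (n-1)/2$ if $n$ is odd.
\end{thm}

\subsection{History and reduction to the critical groups}

Gallagher \cite{Gal} proved $E_n(B) \ll B^{n-1/2}\log B$ with the large sieve, and Bhargava \cite{Bha} reached $B^{n-1}$. Chow and Dietmann \cite{CD} settled the strong conjecture for cubics and quartics. The proof in \cite{Eight} combines a square sieve with a twisted Chowla estimate over function fields. Further recent proofs of the strong conjecture, including two reported by Entin, are described in \cite[\S 1.1]{BP}. In the other direction, $N_{A_n}(B) \gg B^{n/4}$ by work of Bary-Soroker, Ben-Porath and Matei \cite[Theorem 1.2]{BBM}.

For $n = ml$ with $m, l \ge 2$, let $I_{m,l}(B)$ count the irreducible polynomials \eqref{monic} whose group preserves a partition into $l$ blocks of size $m$. By \cite[Theorem 1.6]{BBM},
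\begin{equation}\label{imprim1}
I_{m,l}(B) \ll B^{m+l-1+\eps},
\end{equation}
which is enough for Theorem \ref{main}. The assertions about $E_n(B)$ in Theorem \ref{small} use the sharp estimate
\begin{equation}\label{imprim2}
I_{m,l}(B) \asymp \begin{cases} B^m (\log B)^{l-1} & (m \ge l), \\ B^l & (m < l). \end{cases}
\end{equation}
This is \cite[Theorem 1.4]{BP}, where it is reported as verified in Lean, with a written proof to follow.

Suppose that $G \ne S_n$ is primitive but not critical, so $n \ge 7$. Then every non-identity element of $G$ moves at least six letters. For $n \ge 9$ this follows from classical theorems of Jordan \cite[\S 3.3]{DM}, and for $n = 7, 8$ from the list of primitive groups. Ben-Porath's bound for admissible weights \cite[\S 1]{BP}, with constant weight $1/3$, therefore gives
\begin{equation}\label{weights}
N_G(B) \ll B^{(n+2)/3+\eps}.
\end{equation}
Thus only the critical groups need attention.

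\subsection{Methods}

Ben-Porath uses an $A_n$-invariant differential form to show that $a(Y) \le n-r+2$, and balances this against the trivial count $B^r$. The balance occurs near $r = n/2$. To do better, one must show that $a(Y)$ cannot be close to both $r$ and $n-r$.

We interpret forms of this kind as the Pl\"ucker coordinates of a Gauss map, which attaches to each point of $Y$ a space $U$ of polynomials of dimension about $n-r$. If $a(Y)$ is close to $n-r$, then $U$ varies slowly. If $a(Y)$ is close to $r$, then the minimal model program and the sharp bend-and-break theorem of Jovinelly, Lehmann and Riedl \cite{JLR} produce a large family of lines through a general point, and most of $U$ is constant along each of them.

A line is a pencil of polynomials, and so defines a rational function $F$. Deformations of $F$ behave like functions on the curve obtained by gluing together critical points with equal values, and the constant elements of $U$ behave like differentials on that curve. The residue theorem and Castelnuovo's lemma then show that these two spaces cannot both be large. For Theorem \ref{FujSmall} we use planes instead of lines. Proposition \ref{count} adapts the auxiliary variables of \cite{BP}.

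\subsection*{Notation}
Implied constants may depend on all fixed data, including $n$ and an arbitrarily small $\eps > 0$. Geometry takes place over $\bC$. We write $\alpha_1, \ldots, \alpha_n$ for the roots of $f$. A \emph{line} or \emph{plane} in $Y$ is a subvariety that $\pi$ maps birationally onto a line or plane in $\bP^n$. A general point of $Y$ is always taken so that $\pi$ is an immersion there and $f$ is separable of degree $n$.

\subsection*{Organisation}
In \S \ref{passage} we prove Proposition \ref{count} and deduce Theorems \ref{main} and \ref{small}. The Gauss map is constructed in \S \ref{gauss}. Theorem \ref{FujSmall} is proved in \S \ref{planes}, and Theorem \ref{FujMain} in \S \ref{lines}.

\section{The passage to geometry and deduction of Theorems \ref{main} and \ref{small}}\label{passage}

The Fujita invariant is defined in the same way for any variety with a finite map to an affine space. We use the following consequence of uniform Bombieri--Lang, obtained by cutting with $k$ general hyperplanes.

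\begin{thm}[{Ben-Porath \cite[\S 3]{BP}}]\label{slicing}
Let $X$ be a geometrically irreducible affine variety over $\bQ$, let $X \to \bA^N$ be a finite morphism over $\bQ$, and let $k$ be an integer with $k > a(X)$. Then, outside a proper closed subset of $X$, only $O(B^k)$ rational points map into $\bZ^N \cap [-B,B]^N$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{count}]
Let $Y_0$ be a $G$-family with model $Y$, and choose a rational $t$ with $\lambda(Y) < t < \theta$. As $L$ is big, there is a non-zero rational $m$-canonical form $\omega$ on $Y$, for some $m \ge 1$, with poles bounded by $m(D+tL)$. Choose integers $k > t+2$ and $d \ge 1$ with $t + 2/d < \theta$. Let $h$ be the largest integer for which $\kappa := t + (h+1)/d$ is less than $k$. Then
\[
\kappa \ge t+1, \qquad k - h/d \le t + 2/d.
\]
Map $X = Y_0 \times \bA^h$ to $\bA^{n+h}$ by $(a_1, \ldots, a_n, u_1^d, \ldots, u_h^d)$, and put $\Omega = \omega \cdot (du_1 \wedge \cdots \wedge du_h)^m$.

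Let $v$ be the valuation of a prime divisor on a model of $X$, and let $\ell \ge 0$ be the largest pole order of these $n+h$ coordinates along it. We claim that $v(\Omega) \ge -m\kappa\ell$. If $\ell = 0$, then $v$ is centred on $(Y \setminus D) \times \bA^h$, where $\Omega$ is regular. In general, logarithmic forms on $Y \times (\bP^1)^h$ pull back to logarithmic forms, so
\[
v(\Omega)/m \ge -1 - t\ell + v(u_1) + \cdots + v(u_h).
\]
If $0 < \ell < d$, then every $v(u_i) \ge 0$, and the right-hand side is at least $-(t+1)\ell$. If $\ell \ge d$, then it is at least $-\ell/d - t\ell - h\ell/d = -\kappa\ell$. This proves the claim, and so $a(X) \le \kappa < k$.

Let $E \subsetneq X$ be the closed set in Theorem \ref{slicing}. The points $y$ with $\{y\} \times \bA^h \subseteq E$ form a proper closed subset of $Y_0$. For any other $y$, the fibre of $E$ lies in a hypersurface of bounded degree, so it omits $\gg B^{h/d}$ integer vectors with $|u_i| \le B^{1/d}$ once $B$ is large. Hence, outside a proper closed subset, $Y_0$ has $O(B^{k-h/d}) = O(B^{t+2/d})$ rational points over polynomials \eqref{monic}.

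Now take the Zariski closure of all rational points of $\bA^n/G$ over integer polynomials with group $G$. Its components are points or $G$-families. Apply the previous paragraph to each family, and repeat with the closure of the points that were excluded. The dimension drops each time, so only finitely many families occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}, assuming Theorem \ref{FujSmall}]
By Proposition \ref{count}, the critical groups contribute $O(B^{n/2-\delta})$ if $n$ is even, and $O(B^{(n-1)/2+\eps})$ if $n$ is odd. The other primitive groups occur only for $n \ge 7$, where $(n+2)/3 \le (n-1)/2$, so \eqref{weights} covers them. By \eqref{imprim2}, the imprimitive groups contribute $\asymp B^{n/2}\log B$ if $n$ is even, and $O(B^{n/3+\eps})$ if $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{FujMain} and \ref{FujSmall}]
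For $n \le 8$ the result follows from Theorem \ref{small}. For $n \ge 9$, Theorem \ref{FujMain}, \eqref{basic} and Proposition \ref{count} give $N_{A_n}(B) \ll B^{(3n+9)/7}$. The other primitive groups are covered by \eqref{weights}. If $n \ge 9$ is odd, then $m+l-1 \le n/3+2 < (3n+9)/7$ in \eqref{imprim1}.
\end{proof}

\section{A Gauss map}\label{gauss}

Let $Y$ be a model of a $G$-family of dimension $r$. For $u \in \bC[x]$ of degree at most $n-3$, put
\[
\omega_u = \sum_{i=1}^n \frac{u(\alpha_i)}{f'(\alpha_i)}\, d\alpha_i.
\]
At a general point $y \in Y$, let $U_y$ be the space of those $u$ for which $\omega_u$ vanishes on $T_yY$. Rescaling $f$ does not affect $U_y$. Let $s = \dim U_y$. After changing the model, $y \mapsto U_y$ extends to a morphism from $Y$ to a Grassmannian. We write $U$ for the pull-back of the tautological subbundle, and $M$ for the class of $\det U^*$, which is base-point-free.

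\begin{lemma}\label{GaussLemma}
We have $s \le n-r$, and $K_Y + D + (s+1)L - M$ is $\bQ$-linearly equivalent to an effective divisor. The same then holds for $K_Y + (s+2)L - M$, and
\begin{equation}\label{codim}
\lambda(Y) \le n-r+1, \qquad a(Y) \le n-r+2.
\end{equation}
\end{lemma}

\begin{proof}
Use $d\alpha_1, \ldots, d\alpha_n$ to identify $T_yY$ with a subspace $T \subseteq \bC^n$, and write $\mathbf 1 = (1, \ldots, 1)$ and $\alpha = (\alpha_1, \ldots, \alpha_n)$. Put $b_l(x) = a_0x^l + \cdots + a_l$. By Lagrange interpolation, for $\deg u < n$ the coefficient of $x^{n-1-l}$ in $u$ is
\[
\sum_i \frac{u(\alpha_i)}{f'(\alpha_i)}\, b_l(\alpha_i).
\]
Thus $u \mapsto (u(\alpha_i)/f'(\alpha_i))_i$ identifies $U_y$ with the annihilator of $T + \langle \mathbf 1, \alpha \rangle$, and in particular $s \le n-r$.

Let $\Theta$ be a sublist of $(\mathbf 1, \alpha)$ that generically completes a basis of $T$ to a basis of $T + \langle \mathbf 1, \alpha \rangle$. For local coordinates $t_1, \ldots, t_r$ on $Y$, and $J \subseteq \{2, \ldots, n-1\}$ of size $s$, consider the $n \times n$ determinant
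\[
\Omega_J = \det\big(\partial_1\alpha, \ldots, \partial_r\alpha, \ \Theta, \ (b_l(\alpha))_{l \in J}\big).
\]
Up to signs and a common non-zero factor, the $\Omega_J$ are the Pl\"ucker coordinates of $U_y$. Each $(a_0\Omega_J \, dt_1 \wedge \cdots \wedge dt_r)^2$ is a rational section of $2(K_Y + (s+1)L)$. It is enough to show that the poles of these sections are bounded by $2D$.

Work at the generic point of a prime divisor $t_1 = 0$, with absolute value $|\cdot|$, and scale $f$ so that $\max |a_l| = 1$. The roots are Puiseux series in $t_1$, so the derivations $t_1\partial_1, \partial_2, \ldots, \partial_r$ do not increase their absolute values. Moreover $|b_l(\alpha_i)| \le 1$, since $b_l(\alpha_i) = -(a_{l+1}\alpha_i^{-1} + \cdots + a_n\alpha_i^{l-n})$ when $|\alpha_i| > 1$. Therefore
\[
|t_1\Omega_J| \le \prod_i \max(1, |\alpha_i|) = |a_0|^{-1}.
\]
This is the required bound when the divisor lies in $D$.

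Otherwise $|a_0| = 1$, and the roots are integral. If inertia is trivial, then $\partial_1\alpha$ is integral too, and hence so is $\Omega_J$. If inertia is generated by $\sigma \ne 1$, then $\sigma$ is not a transposition, so it has at most $n-2$ cycles. The discriminant of the maximal order of the algebra defined by $f$ is then divisible by $t_1^2$. Now $(t_1\Omega_J)^2$ is the discriminant of $n$ elements of that order, so again $\Omega_J$ is integral.

The remaining assertions follow because $D \le L$.
\end{proof}

\section{Planes and the proof of Theorem \ref{FujSmall}}\label{planes}

Over a smooth dense open subset of a $G$-family, the labelled roots form a $G$-torsor. This torsor is irreducible over $\bQ$, since it has a fibre that is irreducible over $\bQ$. We obtain the following \emph{symmetry principle}: if a relation over $\bQ$ among the roots or their differentials holds on one geometric component of the torsor, then so do all of its $G$-translates. Only finitely many relations are considered below, so we may assume that any of them which holds at our general point holds identically.

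\begin{lemma}\label{generic}
At a general point of an $A_n$-family of dimension $r$:
\begin{enumerate}[\rm (i)]
\item any $r$ of the differentials $d\alpha_i$ are linearly independent;
\item $f$ has no factor $g_1g_2g_3$ with $g_1, g_2, g_3$ linearly dependent and of the same degree $m \ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $r$ of the $d\alpha_i$ are independent, and $A_n$ is transitive on subsets of size $r$. This gives (i).

A dependence as in (ii) is preserved by transposing two roots of $g_3$, so all of its $S_n$-translates hold. It says that $g_1/g_2$ is constant on the roots of $g_3$. Exchanging a root $\beta_1$ of $g_1$ with a root $\beta_2$ of $g_2$, we see that $(x-\beta_1)^2/(x-\beta_2)^2$ takes equal values at two roots $\beta_3, \beta_4$ of $g_3$. The cross-ratio of $\beta_1, \ldots, \beta_4$ is therefore $-1$. By symmetry this holds in every ordering of the four roots, which is impossible.
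\end{proof}

\begin{lemma}\label{PlaneLemma}
Let $G$ be critical. A general point of a $G$-family lies on only finitely many planes, and on none if $n \le 7$.
\end{lemma}

\begin{proof}
A plane through the point gives a net of binary forms containing $f$, whose monodromy group lies in $G$. After removing its fixed factor $g$, the net defines a map $\bP^1 \to \bP^2$. This factors as a map $\phi \colon \bP^1 \to \bP^1$ of degree $m$, followed by a birational map onto a curve of degree $d \ge 2$. The roots of $f/g$ form $d$ fibres of $\phi$, on which monodromy induces $S_d$ \cite[Chapter III, \S 1]{ACGH}. A loop around a general tangent line acts as a product of $m$ transpositions exchanging two fibres. By conjugation, any two of the fibres are exchanged by such an element of $G$. In particular $m \ge 2$.

Suppose that $d \ge 3$, so that $n \ge 6$. Lemma \ref{generic}(ii) excludes $G = A_n$. Hence $n \le 8$ and $m = 2$, and the fibres are orbits of a M\"obius involution.

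If $n = 6$, consider the group of M\"obius transformations preserving the set of roots. It is non-trivial, and $G$ normalises it by the symmetry principle. It is solvable, because orbits of the icosahedral group have at least $12$ points. So it has a non-trivial characteristic subgroup of prime-power order, which is transitive since $G$ is primitive. This is impossible in degree $6$.

If $n = 7$ or $8$, label the roots by $\bF_2^3 \setminus \{0\}$ or $\bF_2^3$. A double transposition in $\AGL_3(2)$ is supported on an affine plane. The fibres are therefore cosets of a single subgroup $\{0,v\}$. After a translation if $n = 8$, they include the three non-trivial cosets. By symmetry, for \emph{every} $v \ne 0$ there is a M\"obius involution $\iota_v$ with $\iota_v(\alpha_w) = \alpha_{w+v}$ for $w \ne 0, v$. Take a basis $v, w, w'$ and a coordinate in which $\iota_v(x) = -x$. Put $\gamma = \alpha_{w+w'}$. Since $\iota_w$ sends $\pm\alpha_{w'}$ to $\pm\gamma$, it is $x \mapsto \gamma\alpha_{w'}/x$. It also sends $\alpha_v$ to $-\alpha_w$. This, and the same argument for $\iota_{w'}$, give
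\[
\gamma\alpha_{w'} = -\alpha_v\alpha_w, \qquad \gamma\alpha_w = -\alpha_v\alpha_{w'}.
\]
Thus $\alpha_v = \pm\gamma$, although $\alpha_v$, $\gamma$ and $-\gamma$ are distinct roots.

We conclude that $d = 2$. The net is then $g \cdot \langle g_1^2, g_1g_2, g_2^2 \rangle$ for one of the finitely many factorisations $f = gg_1g_2$. If $n \le 7$, then $m \le 3$. Moving one fibre around a branch point of $\phi$ gives a transposition, unless $m = 3$ and it gives a $3$-cycle. In that case $G$ contains a $3$-cycle and an odd permutation, so $G = S_n$ by Jordan's theorem. Both outcomes are excluded.
\end{proof}

We combine this with the following result from adjunction theory.

\begin{thm}[H\"oring \cite{Hor}; see also Andreatta \cite{And}]\label{adjunction}
Let $L$ be a nef and big divisor on a smooth projective variety $Y$ of dimension $r \ge 3$. If $K_Y + (r-1)L$ is not pseudo-effective, then $(Y,L)$ is birationally equivalent to one of the following, in the sense that the polarisations agree on a common resolution: $\bP^r$, a quadric, or a $\bP^{r-1}$-bundle over a curve, each with $\cO(1)$; or the cone $\bP(1,1,1,2,\ldots,2)$ over the Veronese surface, with $\cO(2)$.
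\end{thm}

\begin{prop}\label{coindex}
Let $G$ be critical, and consider a $G$-family of dimension $r$.
\begin{enumerate}[\rm (i)]
\item If $r \ge 5$, or if $r = 4$ and $n \le 7$, then $a(Y) \le r-1$.
\item If $r = 4$, then $a(Y) \le 7/2$.
\item If $r = 3$ and $n \le 7$, then $\lambda(Y) \le 2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $a(Y) > r-1$. Let $V$ be the variety given by Theorem \ref{adjunction}. The map $\pi$ comes from a base-point-free subsystem of the polarisation of $V$, so planes through a general point of $V$ give planes in $Y$.

If $r \ge 4$, each of the first three varieties has infinitely many planes through a general point. By Lemma \ref{PlaneLemma}, $V$ is the Veronese cone. This has canonical singularities and $-K_V = \cO(2r-1)$, so $a(Y) = r - 1/2$. It is covered by linear spaces of dimension $r-2$, so Lemma \ref{PlaneLemma} forces $r = 4$ and $n \ge 8$. This proves (i) and (ii).

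In (iii), $V$ is not covered by planes, so it is a smooth quadric or $\bP(1,1,1,2)$. Let $H$ be the divisor of $a_0$ on $V$. Put $c = 1$ in the first case and $c = 1/2$ in the second. Then $K_V + cH \sim_\bQ -2H$. The pair $(V, cH)$ is log canonical: in the first case $H$ is smooth or an ordinary quadric cone, and in the second it has multiplicity at most $2$ in the orbifold charts. Since $V$ has canonical singularities, $K_Y + D + 2L$ is $\bQ$-linearly equivalent to an effective divisor on any model dominating $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FujSmall}]
By \eqref{basic} and \eqref{codim}, we have $\lambda(Y) \le \min(r, n-r+1)$. For odd $n$, this leaves only $r = (n+1)/2$, where Proposition \ref{coindex} gives $\lambda(Y) \le r-1$. For even $n$, it leaves $r = n/2$ and $r = n/2+1$. In the first case Proposition \ref{coindex} gives $\lambda(Y) \le r - 1/2$. In the second, part (i) gives $a(Y) \le n/2$, and then $\lambda(Y) < n/2$ by \eqref{basic}.
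\end{proof}

\section{Lines and the proof of Theorem \ref{FujMain}}\label{lines}

In this section $Y$ is a model of an $A_n$-family of dimension $r$, and $s$, $U$, $M$ are as in \S \ref{gauss}. We first find many lines of small $M$-degree, using the following sharpening of a theorem of Miyaoka and Mori.

\begin{thm}[Jovinelly--Lehmann--Riedl \cite{JLR}]\label{bend}
Let $H$ be a nef $\bQ$-divisor on a smooth projective variety $X$, and let $C \subseteq X$ be an irreducible curve with $K_X \cdot C < 0$. Then every point of $C$ lies on a rational curve $R$ with
\[
H \cdot R \le (\dim X + 1)\, \frac{H \cdot C}{-K_X \cdot C}.
\]
\end{thm}

\begin{prop}\label{existence}
Suppose that $0 < t < a(Y) \le r$ with $t \in \bQ$, and let $j$ be an integer with $0 \le j < 2t-r-1$. On a suitable model, through a very general point there passes an irreducible family of lines $R$, of dimension at least $j$, with
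\[
M \cdot R \le 2(s+2-t).
\]
\end{prop}

\begin{proof}
Let $H_1, \ldots, H_N$ be pull-backs of general hyperplanes, where $N > t$, and put $\Delta = \frac tN \sum H_i$. The pair $(Y,\Delta)$ is klt, and $K_Y + \Delta$ is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM}, there is a birational contraction $Y \dashrightarrow Y'$ onto a Mori fibre space for this pair. We denote push-forwards to $Y'$ by primes. Thus $Y'$ is $\bQ$-factorial, $(Y',\Delta')$ is klt, the relative Picard number is $1$, and $-(K_{Y'} + tL')$ is relatively ample.

Let $V$ be a general fibre, of dimension $r' \le r$. As $L'$ is big, it is ample on $V$. On $V$ we have $-K_{Y'} \equiv bL'$ and $M' \equiv \mu L'$, where
\begin{equation}\label{bmu}
b > t, \qquad 0 \le \mu \le s+2-b,
\end{equation}
the last inequality coming from Lemma \ref{GaussLemma}. Replace $Y$ by a higher model that admits a morphism $q \colon Y \to Y'$. Since $L$ and $M$ are nef, the negativity lemma shows that $q^*L' - L$ and $q^*M' - M$ are effective. Hence every curve $R \subseteq q^{-1}(V)$ through a general point of $Y$ satisfies
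\begin{equation}\label{compare}
1 \le L \cdot R \le q^*L' \cdot R, \qquad M \cdot R \le \mu\, q^*L' \cdot R.
\end{equation}
Apply Theorem \ref{bend} to $q^{-1}(V)$, the divisor $q^*L'$, and a general complete intersection curve in $V$. With \eqref{compare}, this gives $b \le r'+1$. Since $t < r$, we have $j+1 < t$, and so $j < r'$.

Let $Z \subset Y'$ be the base locus of the linear system of transforms of hyperplanes. It lies in every $H_i'$. If $\bQ$-Cartier divisors in a log canonical boundary all contain a subvariety, then the sum of their coefficients is at most its codimension; this is \cite[Theorem 18.22]{Kol}, applied to a general transversal slice. So $Z$ has codimension at least $t$, and hence at least $j+2$.

Cut $q^{-1}(V)$ by the pull-backs of $j$ general hyperplanes to obtain a smooth variety $X$. Then cut $X$ by $r'-j-1$ general very ample divisors from $V$ to obtain a curve $C$. The latter divisors meet in a $(j+1)$-fold which avoids $Z$, and on which the hyperplanes are therefore base-point-free. Consequently $q(C)$ avoids any given subset of codimension $2$, and $q$ is an isomorphism near $C$. By adjunction,
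\[
-K_X \cdot C = (b-j)\, q^*L' \cdot C > 0.
\]
Theorem \ref{bend} now gives a rational curve $R \subseteq X$, through a point that is very general in both $X$ and $Y$, with
\[
q^*L' \cdot R \le \frac{r'-j+1}{b-j} < 2.
\]
By \eqref{bmu} and \eqref{compare}, $R$ is a line and $M \cdot R \le 2(s+2-t)$.

A rational curve through a very general point is free, so $-K_X \cdot R \ge 2$. Thus $-K_Y \cdot R \ge j+2$, and $R$ moves in a family of dimension at least $j$ with the point held fixed.
\end{proof}

We next show that lines which move in a large family have large $M$-degree.

\begin{prop}\label{castelnuovo}
Suppose that through a general point $y \in Y$ there passes an irreducible family of lines $R$ of dimension at least $j \ge 2$. Then
\[
M \cdot R \ge s - n + \min(2j+1, \ n-r+j+1).
\]
\end{prop}

\begin{proof}
Let $f$ be the polynomial at $y$. Each line is a pencil $\langle f, fF \rangle$, where $F$ is a rational function with simple poles at some roots of $f$. After shrinking the family, we may write $f = gf_1$, where the poles of every $F$ are exactly the roots of $f_1$. Put $n_1 = \deg f_1$. The tangent directions of the lines span at least $j+1$ dimensions in $T_yY$, and they fix the roots of $g$. So Lemma \ref{generic}(i) gives
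\begin{equation}\label{moving}
n_1 \ge n-r+j+1.
\end{equation}

The functions $F$ form an irreducible variety of dimension at least $j+2$, since $F$ may be replaced by $cF + c'$. Fix a general $F$, corresponding to a line $R$, and let $S$ be the tangent space to this variety at $F$. Then $\dim S \ge j+2$, the space $S$ contains $1$ and $F$, and its elements are rational functions whose only poles are at most simple poles at the roots of $f_1$.

\smallskip
\emph{The functions in $S$.} Define a divisor on $\bP^1$ by
\[
Z = (\text{ramification divisor of } F) + (\text{zeros of } g) + [\infty].
\]
It is disjoint from the poles of $F$. Write $Z = \sum_\tau Z_\tau$, where $Z_\tau$ is the part lying over $\tau \in \bC$. We claim that each $w \in S$ is constant on each subscheme $Z_\tau$.

Let $F_\sigma$ be a deformation of $F$ within the family, with derivative $w$. As $F$ is general, the points $c(\sigma)$ of $Z$ move holomorphically, their ramification indices $e$ are constant, and equalities between their values persist. In a local coordinate,
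\[
F_\sigma(x) = \tau(\sigma) + O\big((x-c(\sigma))^e\big).
\]
Differentiating, $w - \tau'(0)$ vanishes at $c$ to order at least $e-1$. If $c$ is $\infty$ or a root of $g$, then it does not move, and the order is at least $e$. These orders are the multiplicities of $c$ in $Z$, which proves the claim.

\smallskip
\emph{The constant part of $U$.} As a subbundle of a trivial bundle, $U|_R$ is a sum of $s$ line bundles $\cO(-d_i)$ with $d_i \ge 0$ and $\sum d_i = M \cdot R$. Its sections are therefore a space $U_0$ of constant polynomials with
\begin{equation}\label{constant}
\dim U_0 \ge s - M \cdot R.
\end{equation}
For $u \in U_0$, consider the differential
\[
\eta = \frac{u\, dx}{fF'}.
\]
It vanishes at the roots of $f_1$, and its poles are bounded by $Z$ because $\deg u \le n-3$. Let $\rho_\tau$ be the sum of its residues on $Z_\tau$.

Parametrise $R$ by $f \cdot (F-z)$. The moving roots satisfy $d\alpha = dz/F'(\alpha)$, so the vanishing of $\omega_u$ along $R$ says that, for general $z$,
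\[
0 = \sum_{F(\alpha) = z} \frac{u(\alpha)}{f(\alpha)F'(\alpha)^2} = \sum_{F(\alpha) = z} \Res_\alpha \frac{\eta}{F-z} = \sum_\tau \frac{\rho_\tau}{z-\tau}.
\]
The last step uses the residue theorem and the constancy of $F$ on $Z_\tau$. Hence every $\rho_\tau$ is zero.

\smallskip
\emph{Castelnuovo's argument.} Let $w_0 \in S$ be general. It has a pole at each root of $f_1$, and has simple zeros $x_1, \ldots, x_{n_1}$ away from $Z$. For $w_1, w_2 \in S$, the differential $\eta w_1w_2/w_0$ is regular at the roots of $f_1$. Its residues on each $Z_\tau$ sum to zero, since $w_1w_2/w_0$ is constant there. The residue theorem gives
\begin{equation}\label{orth}
\sum_{i=1}^{n_1} \frac{u(x_i)}{f(x_i)F'(x_i)w_0'(x_i)}\, w_1(x_i)w_2(x_i) = 0 \qquad (u \in U_0,\ w_1, w_2 \in S).
\end{equation}

The map $\bP^1 \to \bP(S^*)$ is birational onto its image. Indeed, the image has degree at least $\dim S - 1 \ge 3$. If the map had degree $m \ge 2$, then $f_1$ would be a product of at least three members of a pencil of degree $m$, contrary to Lemma \ref{generic}(ii).

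By the general position theorem, the points $x_i$ are thus in linearly general position in a hyperplane, which has dimension at least $j$. By Castelnuovo's lemma, they impose at least $\min(n_1, 2j+1)$ independent conditions on quadrics. Both results are in \cite[Chapter III, \S\S 1--2]{ACGH}. So \eqref{orth} confines the vector $(u(x_i))_i$ to a space of dimension at most $n_1 - \min(n_1, 2j+1)$. The polynomials $u$ that vanish at every $x_i$ form a space of dimension at most $n - n_1$. Therefore
\[
\dim U_0 \le n - \min(n_1, 2j+1).
\]
Together with \eqref{moving} and \eqref{constant}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FujMain}]
If $r \le 4$, then $a(Y) \le \lambda(Y) + 1 \le 5 < (3n+9)/7$. So suppose that $r \ge 5$, in which case $a(Y) \le r-1$ by Proposition \ref{coindex}. Take any rational $t$ with $0 < t < a(Y)$. Let $j$ be the largest integer less than $2t-r-1$, so that $j \ge 2t-r-2$.

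If $j \le 1$, then $2t \le r+3$. If $j \ge 2$, then Propositions \ref{existence} and \ref{castelnuovo} give
\[
\min(2j+1, \ n-r+j+1) + 2t \le n+s+4 \le 2n-r+4.
\]
Thus at least one of the inequalities
\[
2t \le r+3, \qquad 4t \le n+r+5, \qquad 6t \le 2n+r+7
\]
holds. Adding the inequality $t \le n-r+2$ from \eqref{codim}, we obtain
\[
t \le \max\Big( \frac{n+5}{3}, \ \frac{2n+7}{5}, \ \frac{3n+9}{7} \Big) = \frac{3n+9}{7}.
\]
Letting $t$ tend to $a(Y)$ finishes the proof.
\end{proof}

\end{document}
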